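\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{para}[theorem]{}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pD}{{}^{p}D}
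\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}

\title[Intersection complex of a non-degenerate complete intersection]{Intersection complex of any non-degenerate complete intersection as a Chow motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the intersection complex of any Newton non-degenerate complete intersection to a self-dual Chow motive, in every dimension and in every characteristic, including mixed characteristic. Nothing is assumed about the motives of the fibres of a resolution. The lift is pulled back from the universal complete intersection over $\Z$, where it satisfies Wildeshaus's characterization of a motivic intersection complex. The same method lifts the decomposition by perverse degree and the relative hard Lefschetz theorem. Over a number field it gives the motivic $t$-structure on the category generated by the universal family. We also show that dropping non-degeneracy, even for isolated hypersurface singularities, would prove the Lefschetz standard conjecture over $\C$.
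\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} Beilinson's conjectures \cite{Bei87} predict that the triangulated category $DM(X)$ of motivic sheaves has a $t$-structure lifting the perverse one. The simple objects of its heart should be shifts of Chow motives, and they should realize to intersection complexes. One can test this prediction without the $t$-structure by asking whether $IC_X$ is the realization of a Chow motive over $X$. Corti and Hanamura \cite{CH00} ask more generally for a lift of the decomposition theorem, and Wildeshaus \cite{Wil12} has given an intrinsic characterization of the expected lift of $IC_X$.

Rastogi and Vaish \cite{RV25} recently settled the question for all threefolds in characteristic zero. They work fibre by fibre on a resolution, and use that the fibres are at most surfaces. Wildeshaus's construction \cite{Wil17} applies in any dimension, but needs fibres whose motives are of abelian type. In both cases the hypothesis serves to control phantom motives, that is, summands of the fibres which no realization detects.

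\subsection{} In this article we treat a class of singularities of arbitrary dimension for which no such control is available. Let $Y$ be a regular scheme, of equal or mixed characteristic, and let $x_1,\dots,x_m\in\mathcal O(Y)$ define a simple normal crossing divisor. Consider equations
\[
f_i=\sum_{a\in A_i}c_{i,a}\,x^a,\qquad 1\le i\le r,
\]
where $A_i\subset\Z^m$ is finite and $c_{i,a}\in\mathcal O(Y)$. Let $U$ be their zero locus in $\{x_1\cdots x_m\neq0\}$ and let $X$ be the closure of $U$ in $Y$. The equations are \emph{non-degenerate} if each system of initial forms cuts out a regular subscheme of codimension $r$ in the corresponding torus. Definition \ref{def:nd} makes this precise, and also allows a singular toric ambient variety. The class contains the hypersurface germs of Kouchnirenko \cite{Kou76} and the complete intersections of Khovanskii \cite{Kho77}. Over $\C$ it therefore contains a general system of equations with any prescribed Newton polyhedra.

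\begin{theorem}\label{intro:main}(see \ref{thm:universal} and \ref{thm:main})
Let $X$ be a non-degenerate complete intersection. There is a Chow motive $IM_X$ over $X$, canonically attached to the equations, with the following properties.
\begin{enumerate}[(i)]
\item It restricts to $1_U$ on $U$, and its $\ell$-adic realization on $X[1/\ell]$ is $IC_X$, for every prime $\ell$.
\item It is self-dual, and it is a summand of the motive of a toric resolution of $X$.
\item If $Y=\A^m$ over a field $k(c_{i,a})$ in which the coefficients are independent variables, then $\End(IM_X)\to\End(1_U)$ is an isomorphism. In this case $IM_X$ is the motivic intersection complex in the strong sense of Wildeshaus.
\end{enumerate}
\end{theorem}

Every smooth projective hypersurface occurs as a fibre of one of these resolutions. The motives of such hypersurfaces are not known to be finite dimensional.

\subsection{} The method is not limited to birational maps. Let $f:Z\to Y$ be a family of toric complete intersections which is non-degenerate in the sense of Definition \ref{def:nd}. This is a condition on the total space, and the fibres may be singular.

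\begin{theorem}\label{intro:dec}(see \ref{thm:dec})
The Chow motive $f_*1_Z$ is a direct sum of Chow motives which realize to the shifted perverse cohomology sheaves of $f_*\Q_\ell$. The relative hard Lefschetz theorem holds for these summands, as an isomorphism of Chow motives. For general complex coefficients, the summands split further according to the dimension of the supports.
\end{theorem}

We draw two consequences. The intersection cohomology of a projective non-degenerate complete intersection has a Chow--K\"unneth decomposition satisfying hard Lefschetz (\ref{cor:ih}). For a non-degenerate model over a discrete valuation ring, a homologically trivial cycle on the generic fibre extends to a cycle which is homologically trivial on the special fibre (\ref{cor:bei}). This is the property on which Beilinson's definition of local heights rests \cite{Bei87}.

\subsection{} For the universal family we obtain the $t$-structure itself.

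\begin{theorem}\label{intro:t}(see \ref{thm:t})
Let $k\subset\C$ be a number field. Let $\cC_k$ be the thick category of motivic sheaves generated by the Tate twists of a universal toric complete intersection and of its boundary strata. Then $\cC_k$ has a bounded $t$-structure for which the Betti realization is perverse $t$-exact and conservative. The heart has finite length, and its simple objects are shifts of the indecomposable Chow motives in $\cC_k$.
\end{theorem}

\subsection{} Theorem \ref{intro:main} has two limitations. We do not prove Wildeshaus's condition on endomorphisms for special values of the coefficients, where $IM_X$ is singled out as the pullback of the universal object instead. We also do not treat degenerate singularities. The next result shows what the latter would require.

\begin{theorem}\label{intro:sharp}(see \ref{thm:sharp})
Suppose that every complex affine hypersurface of dimension at most $n$ with a single singular point carries a Chow motive which is generically the unit and realizes to its intersection complex. Then the Lefschetz standard conjecture holds for all smooth complex projective varieties of dimension less than $n$.
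\end{theorem}

This conjecture is open for threefolds, so the theorem of \cite{RV25} cannot be extended to all fourfolds without proving a new case of it.

\subsection{} We now describe the proof of Theorem \ref{intro:main}. We regard the coefficients as variables and obtain a projective morphism $F:\cZ\to\cY$ of smooth schemes over $\Z$. Its fibres are complicated, but $\cZ\times_{\cY}\cZ$ is built from vector bundles over diagonalizable groups, and so has an Artin--Tate motive. The endomorphisms of $F_*1_{\cZ}$ only involve this fibre square. They form a finite dimensional algebra, and a trace argument shows that over $\overline\Q$ this algebra has the same semisimple quotient as its topological counterpart. Hence the universal family satisfies the motivic decomposition theorem.

A given system of equations is a morphism $g:Y\to\cY$, and the universal decomposition can be pulled back along it. What must be shown is that the summands keep their meaning. When $g$ is non-degenerate, absolute purity implies that $g^*$ commutes with duality on our objects. The affine Lefschetz theorem then forces $g^*$ to preserve perverse degrees and intermediate extensions. We never compute endomorphisms over $Y$, which is why phantom motives in the fibres do not interfere.

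\subsection*{Relationship with known work}
\begin{itemize}
\item Besides \cite{RV25,Wil17}, motivic decompositions are known for semismall resolutions \cite{dCM04}, for morphisms of threefolds \cite{MS12}, for families with Tate fibres \cite{CDN}, and for various abelian fibrations \cite{MSY25,BFIM26}. These results restrict the dimension or the type of the fibres. Theorem \ref{intro:main} does not contain \cite{RV25}, since a threefold need not be non-degenerate.
\item The idea of using the Chow groups of the fibre square of a universal complete intersection is due to Voisin \cite{Voi13}, who applied it to the generalized Bloch conjecture for smooth members. Lemma \ref{lem:tate} is a form of the computation of the Chow groups of linear varieties by Jannsen and Totaro, see \cite{Tot14}. We use these ideas over the whole parameter space, singular members included.
\item Motivic $t$-structures on stratified Tate motives are constructed in \cite{SW18,RS20}, and \cite{ES22} studies categories generated by direct images with Tate fibres. In Theorem \ref{intro:t} only the $\Hom$-motives are of Tate type.
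\item Proposition \ref{prop:pull} is modelled on the known behaviour of locally acyclic perverse sheaves under pullback \cite{BG02,HS23}.
\item It is well known that the intersection complex of a cone involves the Lefschetz decomposition of its base. Theorem \ref{intro:sharp} shows that hypersurface singularities are already as hard as general cones in this respect.
\end{itemize}

\subsection*{Outline}
Section 2 collects facts on motivic sheaves, realizations and Tate motives. Section 3 studies the universal family over a field and constructs the $t$-structure. Section 4 treats non-degenerate pullbacks and the universal family over $\Z$. Section 5 contains the proofs of Theorems \ref{intro:main}, \ref{intro:dec} and \ref{intro:sharp}.

\subsection*{Notation}
Each scheme is separated and of finite type over some field or some excellent Dedekind domain. Products without a subscript are over $\Z$. Motives and Chow groups have rational coefficients, and $M\{q\}:=M(q)[2q]$. We normalize $IC_X$ so that it is generically the constant sheaf in degree $0$.

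\section{Preliminaries}

\subsection{Motivic sheaves}\label{sec:motives}
We write $DM(X)$ for the category of constructible Beilinson motives. It has the six functors and satisfies localization, continuity, absolute purity and duality \cite[\S\S14--15]{CD19}. For $X$ regular we put $M^\vee=\iHom(M,1_X)$, so that $M\cong M^{\vee\vee}$. Pullback along a finite extension of the base field is faithful and conservative, and morphisms satisfy Galois descent. By continuity and localization, a motive on a scheme of finite type over $\Z$ vanishes if its restrictions to all the fibres over $\Spec\Z$ vanish.

The Chow weight structure \cite{Heb11,Bon14} has as its heart the category $CHM(X)$ of Chow motives. This contains $f_*1_Z\{q\}$ whenever $f:Z\to X$ is proper and $Z$ is regular. The shift $[1]$ raises weights by one, and $f_!$ preserves weights $\le0$. We use two further facts.
\begin{enumerate}[(W1)]
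\item On the thick subcategory generated by a family of Chow motives, the weight structure restricts to a bounded one. Its heart consists of the summands of finite sums of members of the family \cite[4.3.2, \S5.2]{Bon10}.
\item Restriction to an open subscheme is full on Chow motives \cite[Theorem 1.7]{Wil12}. By continuity, so is restriction to the generic fibre of a morphism.
\end{enumerate}

\begin{definition}[\cite{Wil12}]\label{def:wil}
Let $j:U\hookrightarrow X$ be regular, open and dense. A \emph{motivic intersection complex} of $X$ is an object $M\in CHM(X)$ with an isomorphism $j^*M\cong1_U$, such that $\End(M)\to\End(1_U)$ is bijective.
\end{definition}

By (W2), such an object is unique up to a unique isomorphism.

\subsection{Realizations}\label{sec:real}
We use the Betti realization $R_B$ over $\C$ \cite{Ayo10} and the $\ell$-adic realization $R_\ell$ \cite[\S7.2]{CD16}. Both commute with the six functors, and over $\C$ they agree under the comparison isomorphism. A statement about $R_\ell$ on a scheme $X$ always refers to $X[1/\ell]$.

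Let $Y$ be regular and connected of dimension $n$. Put $\delta(y)=n-\dim\mathcal O_{Y,y}$. For a scheme $Y'$ of finite type over $Y$ and a point $y'$ over $y$, put $\delta(y')=\delta(y)+\operatorname{trdeg}(y'/y)$. An $\ell$-adic complex $\cG$ on $Y'$ lies in $\pD^{\le a}$ if
\[
H^q(\cG)_{y'}=0\quad\text{for all }y'\text{ and all }q>a-\delta(y').
\]
A complex $\cG$ on $Y$ lies in $\pD^{\ge a}$ if $\cG^\vee\in\pD^{\le 2n-a}$. This is the perverse $t$-structure of \cite{BBD} over a field, and of \cite{Gab04} in general. A perverse sheaf is the intermediate extension from an open subset exactly when both it and its Verdier dual restrict to $\pD^{\le-1}$ on the complement. We need the following theorems of Artin and Gabber.
\begin{enumerate}[(P1)]
\item If $j$ is an affine open immersion, then $j_*$ preserves $\pD^{\le a}$ (\cite[4.1.1]{BBD}, \cite[Expos\'e XV]{ILO14}). By the \v Cech complex, if a closed immersion $s$ is locally defined by $e$ equations, then $s^!$ sends $\pD^{\le a}$ to $\pD^{\le a+e}$.
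\item Nearby cycles send $\pD^{\le a}$ of the geometric generic fibre to $\pD^{\le a}$ of the geometric special fibre \cite[\S4]{Ill94}.
\end{enumerate}

\subsection{Tate motives}\label{sec:tate}
Let $k$ be a finitely generated field and let $\ell\neq\operatorname{char}k$. Choose an element $\gamma$ of the absolute Galois group of $k$ whose $\ell$-adic cyclotomic character $\chi(\gamma)$ has infinite order. For $N\in DM(k)$, let $\Phi(N)$ be the generalized eigenspace of $\gamma$ on $H^0(R_\ell N)$ for the eigenvalue $1$. This is a cohomological functor. We call $N$ \emph{mixed Tate} if it lies in the thick subcategory generated by the objects $1(q)$.

\begin{lemma}\label{lem:tate}
Let $N\in DM(k)$ be mixed Tate of weights $\ge0$.
\begin{enumerate}[(i)]
\item The eigenvalues of $\gamma$ on $H^0(R_\ell N)$ are of the form $\chi(\gamma)^q$ with $q\le0$.
\item If $N$ has weights $\ge1$, then $\Hom(1,N)=0$ and $\Phi(N)=0$.
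\item The map $\Hom(1,N)\otimes\Q_\ell\to\Phi(N)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
By (W1), $N$ is an iterated extension of objects $1(q)[2q+i]$ with $i\ge0$, and with $i\geq 1$ in case (ii). Such an object contributes to $H^0$ only if $2q=-i$. This gives (i) and the vanishing of $\Phi(N)$ in (ii). The vanishing of $\Hom(1,N)$ is the orthogonality of weights.

For (iii), choose a triangle $N'\to N_0\to N\to$ of mixed Tate motives in which $N_0$ is a sum of objects $1\{q\}$ and $N'$ has weights $\ge0$. By (ii) applied to $N'[1]$, both functors send $N'\to N_0\to N\to0$ to an exact sequence. The map is bijective for $N_0$, so it is surjective for $N$. As $N$ was arbitrary, it is also surjective for $N'$. Hence it is injective for $N$.
\end{proof}

\section{The universal complete intersection}

\subsection{Geometry}
\begin{definition}\label{def:datum}
A \emph{toric datum} consists of the following.
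\begin{itemize}
\item A projective toric morphism $p:W\to S$ of smooth toric schemes over $\Z$, with split tori $T\subset W$ and $T_S\subset S$.
\item Non-empty finite sets $A_1,\dots,A_r$ of characters of $T$, such that each map $(x^a)_{a\in A_i}$ from $T$ to projective space extends to a morphism $\varphi_i:W\to\PP^{|A_i|-1}$.
\end{itemize}
The datum is \emph{embedded} if $T\to T_S$ is a closed immersion.
\end{definition}

Given $S$, a homomorphism $T\to T_S$ and the sets $A_i$, a suitable $W$ is obtained by subdividing fans. In the embedded case $T$ is both dense and closed in $p^{-1}(T_S)$, so that $p^{-1}(T_S)=T$.

\begin{notation}\label{not:univ}
Fix a toric datum. Let $B$ be the affine space over $\Z$ with coordinates $c_{i,a}$, for $a\in A_i$. Put
\[
\cY=S\times B,\qquad
\cZ=\{(w,c)\in W\times B\mid \langle c_i,\varphi_i(w)\rangle=0\text{ for all }i\},
\]
and let $F:\cZ\to\cY$ be induced by $p$. It is projective, and $\cZ\to W$ is a vector bundle.

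The letter $O$ denotes a $T$-orbit of $W$ and the letter $V$ an orbit closure. Their preimages $\cZ_O$ and $\cZ_V$ in $\cZ$ are smooth over $\Z$. We write $e$, $d$ and $d_V$ for the relative dimensions of $\cY$, $\cZ$ and $\cZ_V$. We write $j:\cY^\circ=T_S\times B\hookrightarrow\cY$ for the open immersion, and $\iota$ for the inclusion of its complement. Finally,
\[
K=F_*1_{\cZ},\qquad K_V=(F|_{\cZ_V})_*1_{\cZ_V}.
\]
For $\Lambda=\Z$ or a field, $\cC_\Lambda\subset DM(\cY_\Lambda)$ is the thick subcategory generated by the pullbacks of all the $K_V(q)$, and $\cP_\Lambda=\cC_\Lambda\cap CHM(\cY_\Lambda)$.
\end{notation}

By (W1), the objects of $\cP_\Lambda$ are the summands of finite sums of objects $K_V\{q\}$. The category $\cC_\Lambda$ is stable under duality, because
\begin{equation}\label{eq:dual}
K_V^\vee\cong K_V\{d_V-e\}.
\end{equation}
It is also stable under $\iota_*\iota^*$. Indeed, the preimage in $\cZ_V$ of $\cY-\cY^\circ$ is a union of subschemes $\cZ_{V'}$. Any non-empty intersection of these is again of the same form, so proper base change and Mayer--Vietoris apply.

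Let $DAT(\Z)\subset DM(\Z)$ be the thick subcategory generated by the twists of $u_*1$, where $u$ runs over the finite morphisms to $\Spec\Z$.

\begin{proposition}\label{prop:square}
Let $b:\cZ_V\times_{\cY}\cZ_{V'}\to\Spec\Z$ be the structure morphism. Then $b_!1\in DAT(\Z)$.
\end{proposition}

\begin{proof}
Call a $\Z$-scheme \emph{good} if the $!$-direct image of its unit lies in $DAT(\Z)$. If two among a scheme, a closed subscheme and its complement are good, then so is the third. A vector bundle over a good scheme is good. It is therefore enough to treat the part of the fibre square lying over a product of orbits $O\times O'$.

Each orbit is a split torus over $\Z$, and the toric morphisms $p$ and $\varphi_i$ send an orbit into an orbit by a homomorphism. For $I\subset\{1,\dots,r\}$, consider
\[
D_I=\{(w,w')\in O\times O'\mid p(w)=p(w'),\ \varphi_i(w)=\varphi_i(w')\text{ for }i\in I\}.
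\]
This is either empty or the kernel of a homomorphism of split tori. Such a kernel is the product of a split torus and a finite group scheme, so $D_I$ is good. Put $D_I^\circ=D_I-\bigcup_{J\supsetneq I}D_J$. Since $D_I$ is stratified by the $D_J^\circ$ with $J\supset I$, descending induction shows that each $D_I^\circ$ is good.

Over $D_I^\circ$, the two linear conditions imposed on $c_i$ by $w$ and $w'$ coincide if $i\in I$, and are independent at every point if $i\notin I$. So the fibre square is a vector bundle over $D_I^\circ$. These pieces stratify its part over $O\times O'$.
\end{proof}

For $M,M'\in\cC_\Lambda$, let $N(M,M')\in DM(\Lambda)$ be the direct image of $\iHom(M,M')$. Then $\Hom(M,M'[i])=\Hom(1,N(M,M')[i])$.

\begin{corollary}\label{cor:hom}
\leavevmode
\begin{enumerate}[(i)]
\item Let $k$ be a field and $M,M'\in\cP_k$. Then $N(M,M')$ has weights $\ge0$, and it becomes mixed Tate over a finite extension of $k$.
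\item The $\Hom$ spaces of $\cP_\Z$ are finite dimensional. In particular $\cP_\Z$ has the Krull--Schmidt property.
\end{enumerate}
\end{corollary}

\begin{proof}
Adjunction, proper base change and the smoothness of $\cZ_{V'}$ give
\[
N(K_V,K_{V'})\cong(b_!1)^\vee\{-d_{V'}\}.
\]
The object $b_!1$ has weights $\le0$ and commutes with base change, so (i) follows from Proposition \ref{prop:square}.

By normalization and localization, $DAT(\Z)$ is generated by the twists of $u_*1$, where the source of $u$ is the spectrum of a ring of integers or of a finite field. For these, each group $\Hom(u_*1,1(q)[i])$ is a summand of a rational $K$-group of that ring. It is finite dimensional by Quillen's finiteness theorems. This proves (ii).
\end{proof}

\subsection{Chow motives in the universal family}
\begin{proposition}\label{prop:faithful}
Let $k$ be a field, let $\ell\neq\operatorname{char}k$, and let $M,M'\in\cP_k$.
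\begin{enumerate}[(i)]
\item The map $\Hom(M,M')\otimes\Q_\ell\to\Hom(R_\ell M_{\bar k},R_\ell M'_{\bar k})$ is injective. In particular $\cP_k$ has finite dimensional $\Hom$ spaces.
\item A morphism $\phi:M\to M'$ is an isomorphism if $R_\ell\phi$ is one.
\end{enumerate}
\end{proposition}

\begin{proof}
By continuity we may assume that $k$ is finitely generated. After a finite extension, $N(M\oplus M',M\oplus M')$ is mixed Tate. The target in (i) is $H^0(R_\ell N(M,M'))$, so (i) follows from Lemma \ref{lem:tate}(iii).

In (ii), the inverse of $R_\ell\phi$ is Galois invariant. By the same lemma it comes from an element $\psi\in\Hom(M',M)\otimes\Q_\ell$, and by (i) we have $\psi\phi=1$ and $\phi\psi=1$. These are linear equations for $\psi$ with rational coefficients, so they have a solution in $\Hom(M',M)$.
\end{proof}

\begin{proposition}\label{prop:simple}
Let $k\subset\C$ be a number field and let $P\in\cP_k$ be indecomposable. Then $R_BP_\C\cong\cG[-m(P)]$ for an integer $m(P)$ and a non-zero semisimple perverse sheaf $\cG$. The supports of the simple constituents of $\cG$ are conjugate under $\operatorname{Gal}(\overline\Q/k)$. If $P_{\overline\Q}$ is indecomposable, then $\cG$ is simple.
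\end{proposition}

\begin{proof}
Suppose first that $P_{\overline\Q}$ is indecomposable. We may enlarge $k$ so that $N(P,P)$ is mixed Tate. The algebra $\End(P)$ is finite dimensional and local. Put $E=\End(R_BP_\C)$, which is non-zero by Proposition \ref{prop:faithful}(i). The element $\gamma$ of \ref{sec:tate} acts on $E_\ell=E\otimes\Q_\ell$ by an algebra automorphism.

The trace form of the semisimple algebra $E_\ell/\rad E_\ell$ is non-degenerate and $\gamma$-invariant. So the set of eigenvalues of $\gamma$ on this algebra is stable under inversion. By Lemma \ref{lem:tate}(i), all of them equal $1$. By Lemma \ref{lem:tate}(iii), $\End(P)\otimes\Q_\ell$ then maps onto
\[
E_\ell/\rad E_\ell=(E/\rad E)\otimes\Q_\ell.
\]
Hence $\End(P)\to E/\rad E$ is surjective, and $E$ is local. Thus $R_BP_\C$ is indecomposable. By the decomposition theorem \cite[6.2.5]{BBD}, it is a shift of a simple perverse sheaf.

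In general, choose a finite Galois extension $k'/k$ such that the indecomposable summands of $P_{k'}$ stay indecomposable over $\overline\Q$. Let $\pi:\cY_{k'}\to\cY_k$ be the projection. As $P$ is a summand of $\pi_*\pi^*P$, it is a summand of $\pi_*P'$ for one indecomposable summand $P'$ of $P_{k'}$. Then $P_{k'}$ is a summand of $\pi^*\pi_*P'=\bigoplus_\sigma\sigma^*P'$, so it is a sum of conjugates of $P'$. The perverse degree and the support can be read on the $\ell$-adic realization. Hence these conjugates have the same degree and conjugate supports.
\end{proof}

\subsection{The motivic \texorpdfstring{$t$}{t}-structure}
We use Levine's theorem \cite{Lev93}: mixed Tate motives over a number field have a bounded $t$-structure, for which the $\ell$-adic realization is $t$-exact and is faithful on the heart.

\begin{theorem}\label{thm:t}
Let $k\subset\C$ be a number field. The category $\cC_k$ has a bounded $t$-structure whose heart has finite length. Its simple objects are the $P[m(P)]$, for $P\in\cP_k$ indecomposable. The Betti realization is conservative on $\cC_k$, and it is $t$-exact for the perverse $t$-structure.
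\end{theorem}

\begin{proof}
Let $\Sigma=P[m]$ and $\Sigma'=P'[m']$ be two of the proposed simple objects. We claim that $\Hom(\Sigma,\Sigma'[i])=0$ for $i<0$, and that a non-zero morphism $\Sigma\to\Sigma'$ is an isomorphism.

Choose a finite Galois extension $k'/k$ over which $N(\Sigma\oplus\Sigma',\Sigma\oplus\Sigma')$ is mixed Tate, and take $\gamma$ and $\Phi$ relative to $k'$. Since $\Sigma$ and $\Sigma'$ have perverse realizations, $R_\ell N(\Sigma,\Sigma')$ lies in degrees $\ge0$. So $N(\Sigma,\Sigma')_{k'}$ lies in degrees $\ge0$ for Levine's $t$-structure. This proves the first claim. It also shows that $R_\ell$ is injective on $\Hom(\Sigma,\Sigma')$.

Now let $\phi:\Sigma\to\Sigma'$ be non-zero. Orthogonality of weights gives $m'\le m$. The algebra of endomorphisms of $R_\ell(\Sigma\oplus\Sigma')_{\overline\Q}$ is semisimple. Its trace form is therefore a perfect $\gamma$-invariant pairing between $H^0(R_\ell N(\Sigma,\Sigma'))$ and $H^0(R_\ell N(\Sigma',\Sigma))$. As $R_\ell\phi$ is non-zero and invariant, there is an element $\psi\in\Phi(N(\Sigma',\Sigma))$ with $\tr(\psi\phi)\neq0$. The motive $N(\Sigma',\Sigma)$ has weights $\ge m-m'$, so Lemma \ref{lem:tate}(ii) gives $m=m'$.

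By Lemma \ref{lem:tate}(iii) and linearity, we may now take $\psi$ to be a morphism of motives over $k'$. Averaging over $\operatorname{Gal}(k'/k)$ does not change $\tr(\psi\phi)$, so we may take it over $k$. Then $\psi\phi$ is not nilpotent, and so it is invertible in the local algebra $\End(P)$. Since $P'$ is indecomposable, $\phi$ is an isomorphism. This proves the second claim.

Let $\cC^{\le0}$ (resp.\ $\cC^{\ge1}$) consist of the iterated extensions of objects $\Sigma[i]$ with $i\ge0$ (resp.\ $i<0$). These subcategories are orthogonal by the first claim. By (W1), any object of $\cC_k$ is an iterated extension of some $\Sigma_1[i_1],\dots,\Sigma_t[i_t]$, in this order. If $i_a<i_{a+1}$, the extension of these two terms is classified by an element of
\[
\Hom(\Sigma_{a+1},\Sigma_a[i_a+1-i_{a+1}]),
\]
which is zero or an isomorphism. The two terms can then be interchanged or deleted. After finitely many steps we reach $i_1\ge\dots\ge i_t$, which gives the truncation triangles.

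The heart consists of the iterated extensions of the objects $\Sigma$, and these are simple by the second claim. The realization sends each $\Sigma$ to a non-zero perverse sheaf. Hence it is $t$-exact and conservative.
\end{proof}

\section{Non-degenerate pullbacks}

\subsection{Definition and examples}
Let $Y$ be a regular connected scheme of dimension $n$ and let $g:Y\to\cY$ be any morphism. Put $Z=\cZ\times_{\cY}Y$, define $Z_O$ and $Z_V$ in the same way, and let $f:Z\to Y$ be the projection. Since $\cY$ is smooth over $\Z$, the subscheme $Z_O$ of the regular scheme $\cZ_O\times Y$ is locally defined by $e$ equations.

\begin{definition}\label{def:nd}
The morphism $g$, or the family $f$, is \emph{non-degenerate} if for every orbit $O$ the scheme $Z_O$ is empty or regular of pure codimension $e$ in $\cZ_O\times Y$. If moreover the datum is embedded, we call $X=f(Z)\subset Y$ a \emph{non-degenerate complete intersection}.
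\end{definition}

\begin{lemma}\label{lem:closures}
If $g$ is non-degenerate, each $Z_V$ is empty or regular of pure codimension $e$ in $\cZ_V\times Y$, and $Z_T$ is dense in $Z$.
\end{lemma}

\begin{proof}
Let $z\in Z_O\subset Z_V$. Near $z$, the subscheme $\cZ_O\times Y\subset\cZ_V\times Y$ is cut out by toric coordinates $t_1,\dots,t_c$, which are part of a regular system of parameters. By hypothesis, the $e$ equations of $Z_V$ together with the $t_a$ are again part of such a system. So $Z_V$ is regular of codimension $e$ at $z$, and $\{t_1\cdots t_c=0\}$ is nowhere dense in it.
\end{proof}

In the embedded case $U=Z_T$ is a regular closed subscheme of $g^{-1}(\cY^\circ)$. Its closure in $Y$ is $X$, and $Z\to X$ is a resolution of singularities, which we call the \emph{toric resolution}.

\begin{example}\label{ex:nd}
\leavevmode
\begin{enumerate}[(a)]
\item For any regular connected scheme $Y'$, the projection $\cY\times Y'\to\cY$ is non-degenerate.
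\item Let $k$ be a field, let $Y\subset S_k$ be open, and let $g$ be given by the inclusion and a point $c\in B(k)$. Then $Z_O$ is the zero locus in $O_k\cap p^{-1}(Y)$ of the initial forms of the $f_i=\sum c_{i,a}x^a$ along the cone of $O$. Non-degeneracy says that these loci are regular of codimension $r$. This holds for systems which are non-degenerate in the sense of Khovanskii. Taking $S=\PP^m$ and a subtorus $T\subset T_S$, we obtain their closures in arbitrary projective toric varieties.
\item In (b), let $S=\A^m$ and $T=T_S$, and take one polynomial which is non-degenerate in the sense of Kouchnirenko. Its strict transform in $W$ is smooth and transverse to the orbits along $p^{-1}(0)$. Since $p$ is proper, $g$ is non-degenerate on a neighbourhood $Y$ of the origin.
\item In the situation of the introduction, take $S=\A^m$, $T=T_S$ and $g=(x,c)$. Then $O\times_SY$ is a torus bundle over a stratum of the normal crossing divisor, or over its complement. Non-degeneracy says that the initial forms cut out a regular subscheme of codimension $r$ in each of these bundles. One of the $x_j$ may be a uniformizer of the base ring.
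\end{enumerate}
\end{example}

\subsection{Perverse degrees}
\begin{proposition}\label{prop:pull}
Let $g:Y\to\cY$ be non-degenerate and let $M\in\cC_\Z$.
\begin{enumerate}[(i)]
\item The natural map $g^*(M^\vee)\to(g^*M)^\vee$ is an isomorphism.
\item If $R_BM_\C\in\pD^{\le a}$, then $R_\ell(g^*M)\in\pD^{\le a+n-e}$ for every $\ell$. The same holds with $\ge$ in place of $\le$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may take $M=K_V$. Let $F_V:\cZ_V\to\cY$, $f_V:Z_V\to Y$ and $g':Z_V\to\cZ_V$ be the projections. By proper base change, the map in question is the direct image of the exchange map $g'^*F_V^!1\to f_V^!1$.

Factor $F_V$ as its graph followed by the projection $\cZ_V\times\cY\to\cY$. The exchange map for the projection is invertible, since the projection is smooth. The graph is a closed immersion of regular schemes of codimension $e$, and so is its base change $Z_V\to\cZ_V\times Y$, by Lemma \ref{lem:closures}. Fundamental classes commute with such a transverse base change \cite[\S3]{DJK21}, and they are isomorphisms by absolute purity \cite[14.4.1]{CD19}. Hence the exchange map for the graph is invertible on twists of the unit. This proves (i).

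(ii) Assume that $R_BM_\C\in\pD^{\le a}$. We first show that $R_\ell M$ lies in $\pD^{\le a}$ on every fibre of $\cY[1/\ell]\to\Spec\Z[1/\ell]$. In characteristic zero this is the comparison theorem. At a prime $v\neq\ell$, the vanishing cycles of $R_\ell K_V$ are zero, because $F_V$ is proper and $\cZ_V$ is smooth over $\Z$. The same then holds for $R_\ell M$, and (P2) applies.

Let $M_Y$ be the pullback of $M$ to $\cY\times Y$. Since $\delta\le n$ on $Y$, the bounds on the fibres give $R_\ell M_Y\in\pD^{\le a+n}$. Let $s:Y\to\cY\times Y$ be the graph of $g$. By (P1),
\[
R_\ell(s^!M_Y)\in\pD^{\le a+n+e}.
\]
On the other hand, (i) applied to $\cY\times Y\to\cY$ gives $M_Y\cong((M^\vee)_Y)^\vee$. Using $s^!1\cong1\{-e\}$ and (i) for $g$, we obtain
\[
s^!M_Y\cong\iHom\bigl(g^*(M^\vee),s^!1\bigr)\cong g^*M\{-e\}.
\]
Therefore $R_\ell(g^*M)\in\pD^{\le a+n-e}$.

If $R_BM_\C\in\pD^{\ge a}$, then $R_B(M^\vee)_\C\in\pD^{\le2e-a}$, by (i) for $\cY_\C\to\cY$. The case already treated and (i) give $R_\ell(g^*M)^\vee\in\pD^{\le n+e-a}$. This is the required lower bound.
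\end{proof}

\subsection{The universal family over \texorpdfstring{$\Z$}{Z}}
\begin{proposition}\label{prop:cons}
A morphism $\phi$ in $\cP_\Z$ is an isomorphism if $R_B\phi_\C$ is one.
\end{proposition}

\begin{proof}
Let $k$ be a prime field and let $\ell\neq\operatorname{char}k$. The cone of $\phi$ has zero Betti realization. By Proposition \ref{prop:pull}(ii) for $\cY_k\to\cY$, applied for every $a$, its $\ell$-adic realization on $\cY_k$ is zero. So $\phi_k$ is an isomorphism by Proposition \ref{prop:faithful}(ii). As this holds for every $k$, the cone of $\phi$ vanishes.
\end{proof}

Let $P\in\cP_\Z$ be indecomposable. Then $P_\Q\neq0$ by Proposition \ref{prop:cons}. By (W2), $\End(P_\Q)$ is a quotient of the local algebra $\End(P)$, so $P_\Q$ is indecomposable. We put $m(P)=m(P_\Q)$.

\begin{proposition}\label{prop:ext}
Let $P\in\cP_\Z$ be indecomposable and let $g$ be non-degenerate. Then $R_\ell(g^*P)[m(P)+n-e]$ is perverse. If $j^*P\neq0$, it is the intermediate extension of its restriction to $g^{-1}(\cY^\circ)$.
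\end{proposition}

\begin{proof}
The first statement follows from Propositions \ref{prop:simple} and \ref{prop:pull}(ii).

Suppose that $j^*P\neq0$, and write $m=m(P)$. The morphism $p^{-1}(T_S)\to T_S$, with the same sets $A_i$, is again a toric datum. Proposition \ref{prop:cons} for this datum shows that $R_B(j^*P)_\C\neq0$. The constituents of $R_BP_\C[m]$ have conjugate supports, so all of these supports meet $\cY^\circ$. Hence $R_BP_\C[m]$ is an intermediate extension from $\cY^\circ$. In other words,
\[
R_B(\iota_*\iota^*P)_\C\in\pD^{\le m-1},\qquad
R_B(\iota_*\iota^*P^\vee)_\C\in\pD^{\le2e-m-1}.
\]
Both motives lie in $\cC_\Z$, and $\iota_*\iota^*$ commutes with base change. By Proposition \ref{prop:pull}, the perverse sheaf $R_\ell(g^*P)[m+n-e]$ and its Verdier dual therefore restrict to $\pD^{\le-1}$ on the complement of $g^{-1}(\cY^\circ)$.
\end{proof}

\section{Motivic intersection complex}

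\subsection{Existence}
In this subsection the datum is embedded. Let $\cX=F(\cZ)$. It is the closure of $\cZ_T$ in $\cY$, and so it does not depend on the choice of $W$.

The motive $j^*K$ is the unit of the connected closed subscheme $\cZ_T\subset\cY^\circ$, and its endomorphism ring is $\Q$. Hence, in a decomposition of $K$ into indecomposables, exactly one summand has non-zero restriction to $\cY^\circ$. We denote it by $P$. It is supported on $\cX$, it satisfies $j^*P=j^*K$, and $m(P)=d$.

\begin{theorem}\label{thm:universal}
We have $\End(P)=\Q$, and $\End(P_k)=\Q$ for every field $k$. Thus $P$ is the motivic intersection complex of $\cX$ in the sense of Definition \ref{def:wil}, and it is independent of $W$. Moreover $P^\vee\cong P\{d-e\}$.
\end{theorem}

\begin{proof}
Let $k$ be a field and let $\ell\neq\operatorname{char}k$. By Proposition \ref{prop:ext} for $\cY_{\bar k}\to\cY$, the complex $R_\ell P_{\bar k}$ is the intersection complex of the irreducible variety $\cX_{\bar k}$. Its endomorphisms are scalars, and it has no self-extensions of negative degree. Proposition \ref{prop:faithful}(i) gives
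\[
\End(P_k)=\Q,\qquad\Hom(P_k,P_k\{-1\})=0.
\]

For a prime $v$, let $i_v:\cY_{\F_v}\to\cY$ be the inclusion. Absolute purity and Proposition \ref{prop:pull}(i) give
\[
i_v^!P\cong(i_v^*P^\vee)^\vee\{-1\}\cong P_{\F_v}\{-1\}.
\]
By continuity and localization, the kernel of $\End(P)\to\End(P_\Q)$ is spanned by the images of the groups $\Hom(i_v^*P,i_v^!P)$. We have just seen that these vanish. So $\End(P)=\Q$.

By \eqref{eq:dual}, $P^\vee\{e-d\}$ is an indecomposable summand of $K$ with non-zero restriction to $\cY^\circ$. It is isomorphic to $P$ by the Krull--Schmidt property.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X\subset Y$ be the non-degenerate complete intersection defined by $g:Y\to\cY$. Put $IM_X=g^*P$, viewed as a motive on $X$.
\begin{enumerate}[(i)]
\item The motive $IM_X$ is a Chow motive. It restricts to $1_U$ on $U$, and $R_\ell(IM_X)\cong IC_X$ for every $\ell$.
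\item It is a summand of the motive of the toric resolution $Z\to X$, and on $Y$ we have $IM_X^\vee\cong IM_X\{d-e\}$.
\item Let $k$ be a field, let $L$ be the function field of $B_k$, and let $g:S_L\to\cY$ be the natural morphism. Then $g$ is non-degenerate, and $IM_X$ is the motivic intersection complex of $X$ in the sense of Definition \ref{def:wil}.
\end{enumerate}
\end{theorem}

\begin{proof}
By proper base change, $g^*P$ is a summand of $g^*K=f_*1_Z$. The scheme $Z$ is regular by Lemma \ref{lem:closures}, and $f$ factors through $X$. So $IM_X\in CHM(X)$. Its restriction to $g^{-1}(\cY^\circ)$ is the unit of $U$. By Proposition \ref{prop:ext}, its realization is, up to shift, the intermediate extension of the constant sheaf on $U$. This proves (i). Self-duality follows from Theorem \ref{thm:universal} and Proposition \ref{prop:pull}(i), and this completes (ii).

In (iii), $S_L$ is the generic fibre of $\cY_k\to B_k$, so non-degeneracy is inherited from $\cY_k\to\cY$. We may assume that $X$ is non-empty. Then $U$ is integral, being the generic fibre of $(\cZ_T)_k\to B_k$, and so $\End(1_U)=\Q$. By (W2), $\End(IM_X)$ is a quotient of $\End(P_k)=\Q$. Hence $\End(IM_X)\to\End(1_U)$ is bijective.
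\end{proof}

\subsection{The decomposition theorem}
We now allow an arbitrary toric datum.

\begin{theorem}\label{thm:dec}
Let $f:Z\to Y$ be a non-degenerate family and put $\nu=n+d-e$. There is a decomposition $f_*1_Z=\bigoplus_iM^i$ in $CHM(Y)$ with the following properties.
\begin{enumerate}[(i)]
\item For every $\ell$, the complex $R_\ell M^i[\nu+i]$ is perverse.
\item Let $\eta$ be the class of a $p$-ample line bundle on $W$. For $i\ge0$, the component $M^{-i}\to M^i\{i\}$ of $\eta^i$ is an isomorphism.
\item Suppose that $Y=S_\C$ and that $g$ is given by a general point $c\in B(\C)$. Then each $M^i$ is a direct sum of Chow motives, each of which realizes to a shifted intersection complex of a local system on an equidimensional subvariety of $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Decompose $K$ into indecomposables in $\cP_\Z$. Let $K^i$ be the sum of those summands $P'$ with $m(P')=d+i$, and put $M^i=g^*K^i$. Then (i) follows from Proposition \ref{prop:ext}.

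The component $K^{-i}\to K^i\{i\}$ of $\eta^i$ realizes to the map induced by $\eta^i$ on the perverse cohomology of $F_*\Q$ over $\C$. That map is an isomorphism by the relative hard Lefschetz theorem \cite[6.2.10]{BBD}. So the component is an isomorphism by Proposition \ref{prop:cons}, and pulling back by $g$ gives (ii).

For (iii), split each $K^i$ into indecomposables over $\overline\Q$. By Proposition \ref{prop:simple}, each of them realizes to a shifted simple perverse sheaf. Choose an algebraic Whitney stratification of $\cY_\C$ adapted to these finitely many sheaves. For general $c$, the slice $S\times\{c\}$ is transverse to every stratum, by generic smoothness. On a transverse slice, an intersection complex restricts to the intersection complex of the restricted local system, and its support is empty or equidimensional.
\end{proof}

\begin{corollary}\label{cor:ih}
Let $k$ be a field, and let $X\subset\PP^m_k$ be a non-degenerate complete intersection of dimension $\nu$ as in Example \ref{ex:nd}(b), with $Y=S_k=\PP^m_k$. The direct image of $IM_X$ in $CHM(k)$ is a direct sum of Chow motives $ih^i(X)$, where $ih^i(X)$ realizes to $IH^i(X_{\bar k},\Q_\ell)[-i]$ for every $\ell\neq\operatorname{char}k$. The powers of the hyperplane class induce isomorphisms $ih^{\nu-i}(X)\cong ih^{\nu+i}(X)\{i\}$.
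\end{corollary}

\begin{proof}
Replacing $S$ by $\Spec\Z$ gives a second toric datum, whose universal base is $B$. The direct image $P'$ of $P$ under $\PP^m\times B\to B$ lies in the category $\cP_\Z$ of this datum. The point $c:\Spec k\to B$ is non-degenerate for it, since the schemes $Z_O$ and their expected dimensions have not changed. By proper base change, $c^*P'$ is the direct image of $IM_X$. Now repeat the proof of Theorem \ref{thm:dec}(i) and (ii) with $P'$ in place of $K$. The topological input is the relative hard Lefschetz theorem for the intersection complex of $\cX_\C$ over $B_\C$.
\end{proof}

\begin{corollary}\label{cor:bei}
Let $Y$ be the spectrum of an excellent discrete valuation ring, with generic point $\xi$ and closed point $s$, and let $\ell$ be invertible on $Y$. Let $f:Z\to Y$ be a non-degenerate family with $g^{-1}(\cY^\circ)=\{\xi\}$. Suppose that $z\in CH^q(Z_\xi)$ has zero class in $H^{2q}(Z_{\bar\xi},\Q_\ell(q))$. Then $z$ extends to an element of $CH^q(Z)$ whose class in $H^{2q}(Z_{\bar s},\Q_\ell(q))$ is zero.
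\end{corollary}

\begin{proof}
Write $K=K'\oplus K''$, where $K''$ collects the indecomposable summands killed by $j^*$. Let $\epsilon$ be the projector of $f_*1_Z$ onto $g^*K'$. It is the identity over $\xi$. Choose any extension
\[
\bar z\in CH^q(Z)=\Hom(1_Y,f_*1_Z\{q\})
\]
of $z$. Then $\epsilon\bar z$ also extends $z$.

By Proposition \ref{prop:ext}, $R_\ell(g^*K')$ is a sum of shifted intermediate extensions from $\xi$. On $Y$, these are shifts of underived direct images of lisse sheaves. So the specialization map from the stalk at $\bar s$ to the stalk at $\bar\xi$ is injective on the cohomology of $R_\ell(g^*K')$. The class of $\epsilon\bar z$ vanishes at $\bar\xi$, and therefore at $\bar s$.
\end{proof}

\subsection{Degenerate singularities}
In this subsection we work over $\C$ and omit Tate twists. We use the following criterion \cite[Proposition 8]{Cha13}. Let $H$ and $D$ be smooth and projective. Suppose that $D$ has pure dimension $l\ge i$ and satisfies the Lefschetz standard conjecture. If an algebraic correspondence maps $H^{2l-i}(D)$ onto $H^i(H)$, then $H$ satisfies the conjecture in degree $i$.

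\begin{theorem}\label{thm:sharp}
Suppose that for every affine hypersurface $X$ of dimension at most $n$ with a single singular point, there is an $M\in CHM(X)$ which is the unit on a dense open subset and satisfies $R_BM\cong IC_X$. Then the Lefschetz standard conjecture holds for smooth projective varieties of dimension less than $n$.
\end{theorem}

\begin{proof}
The conjecture is known for curves. Let $H$ be smooth, projective and connected of dimension $m$, with $2\le m<n$, and assume the conjecture in smaller dimensions.

Choose an irreducible form $u$ of degree at least $2$ such that $\{u=0\}\subset\PP^{m+1}$ is birational to $H$. Let $u'$ be a general form of degree $\deg u+1$, and put
\[
X=\{u+u'=0\}\subset\A^{m+2}.
\]
This is irreducible, and by Bertini's theorem its only singular point is the origin. The exceptional divisor of the blow-up of $X$ at the origin is $\{u=0\}$. It is a reduced Cartier divisor, so the blow-up is smooth at its generic point. By Hironaka's theorems, there is a projective resolution $\pi:X'\to X$ with the following properties. It is an isomorphism away from the origin, $E=\pi^{-1}(0)$ is a simple normal crossing divisor, and one of its components $E_a$ maps birationally onto $H$. Put $\widetilde E=\bigsqcup E_a$, with maps $\rho:\widetilde E\to E$ and $\lambda:\widetilde E\to X'$.

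By (W2), there is a morphism $\epsilon:\pi_*1\to M\to\pi_*1$ which is generically the identity. It is then the identity on $X-\{0\}$, where $\pi_*1$ is the unit. We have $\End(\pi_*1)=CH_{m+1}(X'\times_XX')$, see \cite{CH00,Jin16}. So $1-\epsilon$ is supported on $E\times E$, and it is the image of a cycle $z\in CH_{m+1}(\widetilde E\times\widetilde E)$.

Let $i<m$. The costalk of $IC_X$ at the origin vanishes in degrees $\le m+1$. Hence $1-\epsilon$ acts as the identity on $H^{i+2}_E(X')=H_{2m-i}(E)$. For $x\in H^i(\widetilde E)=H_{2m-i}(\widetilde E)$, this says that
\[
\rho_*\bigl(x-z_*\lambda^*\lambda_*x\bigr)=0.
\]
By \cite[8.2.5]{Del74}, the kernel of $\rho_*$ is contained in the span of the Gysin images of the groups $H^{i-2}(E_a\cap E_b)$, for $a\neq b$.

Each component of $\lambda^*\lambda_*$ is a combination of restrictions to smooth divisors followed by Gysin maps. For $a\neq b$ the divisor is $E_a\cap E_b$. For $a=b$, write the normal bundle of $E_a$ as a difference of smooth very ample divisors. Let $D$ be the disjoint union of all these divisors. It has dimension $m-1$, and we have shown that $H^i(\widetilde E)$ is spanned by images of $H^i(D)$ and $H^{i-2}(D)$ under algebraic correspondences.

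The conjecture holds for $D$, and $i\le\dim D$. So both of these groups are images of $H^{2(m-1)-i}(D)$ under algebraic correspondences. Finally, $H^i(\widetilde E)$ maps onto $H^i(H)$ by pushforward from the component dominating $H$. The criterion, applied to $D\sqcup D$, gives the conjecture for $H$ in every degree $i<m$. In degree $m$ there is nothing to prove.
\end{proof}

\end{document}
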